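\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amscd}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mF}{{\mathbb F}}
\newcommand{\mH}{{\mathbb H}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Wh}{\mathrm{Wh}}

\begin{document}

\title[Frame bundles of negatively curved manifolds]{Frame bundles of negatively curved manifolds are not determined by the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Gromov and Cheeger, closed negatively curved manifolds with isomorphic fundamental groups have homeomorphic bundles of orthonormal $k$-frames for $k=1,2$. Farrell and Gogolev asked whether this persists for $k\ge3$, and they posed the analogous question for families. We answer both questions negatively for every $k\ge3$. For example, there are a closed real hyperbolic $9$-manifold and a negatively curved manifold homeomorphic to it whose $k$-frame bundles are not homotopy equivalent for any $3\le k\le 9$. We also show that the first question has a positive answer in all dimensions below $9$.
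\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Throughout, $M$ and $N$ are closed connected smooth manifolds of dimension $n$, and curvature means sectional curvature. We begin by fixing some terms.

\begin{itemize}
\item $V_{n,k}$ is the Stiefel manifold of orthonormal $k$-frames in $\mR^n$. For a vector bundle $\xi$ of rank $n$, the associated bundle with fiber $V_{n,k}$ is written $V_k(\xi)$.
\item The \emph{$k$-frame bundle} of $M$ is $\St_kM:=V_k(TM)$. Thus $\St_1M$ is the unit tangent bundle.
\item A \emph{negatively curved bundle} is a smooth fiber bundle $M\to E\to X$ with a continuously varying negatively curved metric on each fiber. Taking $k$-frames tangent to the fibers gives a bundle $\St_kM\to\St_kE\to X$.
\item A bundle $F\to E\to X$ is \emph{topologically trivial} (respectively, \emph{fiber homotopically trivial}) if some map $E\to F$ restricts to a homeomorphism (respectively, a homotopy equivalence) on every fiber.
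\item A pair $(n,k)$ with $3\le k\le n$ is called \emph{exceptional} if
\begin{enumerate}[(E1)]
\item $k=3$ and $n$ is even, or
\item $k\in\{10,11\}$ and $n-k\equiv13\pmod{14}$, or
\item $k\equiv0$ or $1\pmod{14}$ and $n-k\equiv11\pmod{14}$.
\end{enumerate}
For a given $k$ this singles out at most one residue class of $n$.
\end{itemize}

Suppose that $M$ and $N$ are negatively curved and have isomorphic fundamental groups. Gromov's 1976 paper \cite{Gr} shows that $\St_1M$ is homeomorphic to $\St_1N$. It also presents Cheeger's theorem that $\St_2M$ is homeomorphic to $\St_2N$, which is proved by encoding a $2$-frame as a triple of points at infinity. Farrell and Gogolev \cite{FG} extended both results to families: if $E$ is a fiber homotopically trivial negatively curved bundle over a finite complex, then $\St_1E$ and $\St_2E$ are topologically trivial. They asked the following in \cite[\S1.3]{FG}.

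\begin{enumerate}[(Q1)]
\item For $M$ and $N$ as above and $k\ge3$, must $\St_kM$ and $\St_kN$ be homeomorphic?
\item For $E$ as above and $k\ge3$, must $\St_kE$ be topologically trivial?
\end{enumerate}

{\it Remark.} For $n\ge5$ the manifolds $M$ and $N$ are themselves homeomorphic \cite{FJ2}, but a homeomorphism does not act on frames. The exotic negatively curved manifolds $M\#\Sigma$ of \cite{FJ1} do not decide (Q1) either, because they have the same tangent bundle as $M$. Bustamante, Reyes and Riolo \cite{BRR} recently used strict hyperbolization to obtain homeomorphic negatively curved manifolds, not homeomorphic to real hyperbolic ones, that differ in an integral Pontryagin class. As the cases $k=1,2$ show, a difference of this kind need not be visible in the topology of $\St_k$.

\medskip
Our first two theorems answer (Q1) and (Q2) negatively for every $k\ge3$.

\begin{thm}\label{mainthm}
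For every $n\ge9$ and $\epsilon>0$ there are a closed real hyperbolic $n$-manifold $M$ and a Riemannian manifold $N$, homeomorphic to $M$ and with curvature in $[-1-\epsilon,-1+\epsilon]$, such that $\St_kM$ and $\St_kN$ are not homotopy equivalent whenever $3\le k\le n$ and $(n,k)$ is not exceptional. For $n=9$ this covers all $3\le k\le 9$.
\end{thm}

\begin{thm}\label{thm:bundle}
For every $n\ge9$ there are a closed real hyperbolic $n$-manifold $M$ and a fiber homotopically trivial negatively curved bundle $M\to E\to S^1$ such that $\St_kE\to S^1$ is not even fiber homotopically trivial whenever $3\le k\le n$ and $(n,k)$ is not exceptional.
\end{thm}

The bound on the dimension in Theorem \ref{mainthm} is optimal.

\begin{thm}\label{thm:low}
If $M$ and $N$ are closed negatively curved manifolds of dimension $n\le8$ with isomorphic fundamental groups, then $\St_kM$ and $\St_kN$ are homeomorphic for all $k\le n$.
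\end{thm}

We do not decide what happens for the exceptional pairs with $n\ge10$.

\medskip
{\bf Idea of the proof:} We start from the method of Sorcar \cite{So}, who, following Farrell and Ontaneda \cite{FO}, found non-trivial loops in Teichm\"uller spaces of negatively curved metrics. That method has two parts. A twist made from an exotic sphere bounding a parallelizable manifold is spread over a long warped collar, so that the curvature stays negative. The twist is then detected at a prime dividing the numerator of the coefficient of the top Pontryagin class in the signature formula.

We use the prime $7$ in $L_2=(7p_2-p_1^2)/45$. As Milnor \cite{Mi} discovered, it allows a change of smooth structure to alter $p_2$ by $7$-torsion. We make such a change in a wide collar of a totally geodesic hypersurface. Regluing along such a hypersurface is Ontaneda's construction \cite{On}. The result is a negatively curved $N$ with $p_2(N)\ne0$ mod $7$, while $M$ is stably parallelizable.

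The main new step is to recover $p_2$ mod $7$ from the homotopy type of $\St_k$. The cohomology of $\St_k$ has generators $v_i$ that transgress to the classes $p_i$. On these the Steenrod power $\cP=\cP^1$ at the prime $7$ acts by
\[
\cP v_i=4p_2\,v_{i+1}-2(i+3)\,v_{i+3}.
\]
We show that the first term cannot be removed by changing generators. For $k=3$ there is only one $v_i$, and a secondary operation takes the place of $\cP$.

Section \ref{sec-hyp} provides the hyperbolic manifolds. The three theorems are proved in Sections \ref{sec-proof}, \ref{sec-bundle} and \ref{sec-low}.

\section{Hyperbolic Manifolds with $7$-torsion}\label{sec-hyp}

Let $G$ be the group of matrices over $\mZ[\sqrt2]$ in the identity component of the orthogonal group of the form $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$. It is a cocompact lattice acting on $\mH^n$. We need four known results.

\begin{thm}[Sullivan \cite{Sul}]\label{thm:sul}
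Every closed real hyperbolic manifold has a stably parallelizable finite cover.
\end{thm}

\begin{thm}[Bergeron, Haglund and Wise \cite{BHW}]\label{thm:bhw}
The group $G$ has a subgroup $\Gamma$ of finite index such that every quasiconvex subgroup of $\Gamma$ is a retract of a finite index subgroup of $\Gamma$.
\end{thm}

\begin{thm}[Sun \cite{Sun}]\label{thm:sun}
Given a finite abelian group $A$, every closed hyperbolic $3$-manifold has a finite cover whose first integral homology group has $A$ as a direct summand.
\end{thm}

\begin{thm}[see \cite{BLR}]\label{thm:wh}
If $\pi$ is a torsion-free word hyperbolic group, then $\Wh(\pi)=0$ and $\Wh_2(\pi)=0$.
\end{thm}

Write $P^m=S^{m-1}\cup_7e^m$ for the mod $7$ Moore space. In the next proposition the case $j=1$ is used for Theorem \ref{mainthm} and the case $j=2$ for Theorem \ref{thm:bundle}. It is important that $Y$ and $\psi$ do not depend on $R$.

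\begin{prop}\label{prop:hyp}
Let $n\ge9$ and $j\in\{1,2\}$. There are a closed connected oriented hyperbolic $(n-1)$-manifold $(Y,h)$ and a map $\psi:Y\to P^{8-j}$, non-zero on $H^{8-j}(\,\cdot\,;\mF_7)$, with the following property. For every $R>0$ there is a closed stably parallelizable hyperbolic $n$-manifold $(M,g)$ such that
\begin{enumerate}[(i)]
\item $M$ contains an isometric copy of $\big(Y\times[-3R,3R],\ dt^2+\cosh^2(t)\,h\big)$;
\item $H_*(Y;\mF_7)\to H_*(M;\mF_7)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
The property in Theorem \ref{thm:bhw} passes to subgroups of finite index. So we may assume that $\Gamma$ is torsion-free and that $\mH^n/\Gamma$ is stably parallelizable. For $3\le d\le n$ let $\Gamma_d\subset\Gamma$ consist of the elements fixing the last $n-d$ basis vectors. This group acts cocompactly on $\mH^d\subset\mH^n$ and preserves orientation. Its finite index subgroups are quasiconvex in $\Gamma$. Restricting the retractions of Theorem \ref{thm:bhw}, we obtain:
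\begin{itemize}
\item[$(*)$] for $d\le d'$, every finite index subgroup of $\Gamma_d$ is a retract of a finite index subgroup of $\Gamma_{d'}$.
\end{itemize}

By Theorem \ref{thm:sun} and $(*)$, there is a finite cover $Y_0$ of $\mH^{9-j}/\Gamma_{9-j}$ such that $H_1(Y_0;\mZ)\cong H^{8-j}(Y_0;\mZ)$ has a summand $\mZ/7$. A generator of this summand is the integral Bockstein of a class $y\in H^{7-j}(Y_0;\mF_7)$, and it is non-zero mod $7$. Hence the mod $7$ Bockstein of $y$ is non-zero.

The map $P^{8-j}\to K(\mF_7,7-j)$ given by the bottom class is an isomorphism on mod $7$ cohomology up to degree $10$. Both spaces are simply connected and their reduced homology groups are finite $7$-groups, so this map is $10$-connected. Therefore $y$ is induced by a map $Y_0\to P^{8-j}$, and this map is non-zero on $H^{8-j}$. By $(*)$ there is a finite index subgroup $\Lambda\subset\Gamma_{n-1}$ that retracts onto $\pi_1Y_0$. Put $Y=\mH^{n-1}/\Lambda$. The retraction is induced by a map $Y\to Y_0$ which is injective on cohomology. Let $\psi$ be the composite $Y\to Y_0\to P^{8-j}$.

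Choose a finite index subgroup $\Gamma'\subset\Gamma$ that retracts onto $\Lambda$, and let $R$ be given. Since $\Lambda$ is cocompact on $\mH^{n-1}$, the elements $\gamma\in\Gamma'\smallsetminus\Lambda$ with $d(\mH^{n-1},\gamma\mH^{n-1})\le6R$ form finitely many double cosets $\Lambda\gamma_i\Lambda$. A retract of a residually finite group is an intersection of subgroups of finite index. Thus some finite index subgroup $\Gamma''\subset\Gamma'$ contains $\Lambda$ and none of the $\gamma_i$. The manifold $M=\mH^n/\Gamma''$ satisfies (i). It satisfies (ii) because $\Gamma''$ retracts onto $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec-proof}

In this section and the next, cohomology and characteristic classes have coefficients in $\mF_7$ unless we say otherwise. We write $I=[0,1]$, and we fix a smooth non-decreasing function $\lambda:I\to I$ equal to $0$ near $0$ and to $1$ near $1$.

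\subsection{Construction of the smooth structure}\label{subsec:construct}
The first lemma is due to Milnor \cite{Mi}. We include the proof because it shows where the prime $7$ comes from.

\begin{lemma}\label{lem:milnor}
There is a map $\theta:P^8\to\Top/O$ whose underlying stable vector bundle $\zeta$ has $p_1(\zeta)=0$ and $p_2(\zeta)\ne0$.
\end{lemma}

\begin{proof}
Let $W$ be the parallelizable $8$-manifold of signature $8$ whose boundary generates the group of homotopy spheres $\Theta_7\cong\mZ/28$ \cite{KM}. Coning off the boundary gives a closed PL manifold. Its stable tangent microbundle is trivial over $W$, so it is pulled back by a map of degree one from some $\tau\in\pi_8(B\Top)$. By the signature theorem the rational Pontryagin number of $\tau$ satisfies $\frac7{45}p_2(\tau)=8$.

In view of the exact sequence
\[
\pi_8(BO)\longrightarrow\pi_8(B\Top)\longrightarrow\pi_7(\Top/O)=\Theta_7,
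\]
the class $28\tau$ comes from a vector bundle $\eta$ over $S^8$. Its Pontryagin number is $28\cdot 360/7=1440$, which is prime to $7$. Let $\zeta$ be the pullback of $\eta$ by the collapse $P^8\to S^8$. Then $p_2(\zeta)\neq0$, and $p_1(\zeta)=0$ because $H^4(P^8)=0$. As a topological bundle $\zeta$ is classified by
\[
P^8\longrightarrow S^8\xrightarrow{\ 7\ }S^8\xrightarrow{\ 4\tau\ }B\Top .
\]
The composite of the first two maps is null-homotopic, so $\zeta$ lifts to $\Top/O$.
\end{proof}

We recall smoothing theory \cite[Essay IV]{KS}. Let $X$ be a compact smooth manifold of dimension at least $6$. Concordance classes of smooth structures on $X$ that are standard near $\partial X$ correspond to classes in $[X/\partial X,\Top/O]$, naturally for inclusions of codimension zero. The stable tangent bundle changes, up to a sign convention, by the underlying vector bundle of the class.

Take $Y$ and $\psi$ from Proposition \ref{prop:hyp}. Let $U$ be $Y\times I^j$ with the smooth structure given by
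\[
(Y\times I^j)/\partial=\Sigma^j(Y_+)\xrightarrow{\ \Sigma^j\psi\ }\Sigma^jP^{8-j}=P^8\xrightarrow{\ \theta\ }\Top/O .
\]

\begin{lemma}\label{lem:p2}
Let $X$ be a closed stably parallelizable manifold containing $Y\times I^j$ in codimension zero, with $H_*(Y)\to H_*(X)$ injective. Let $X'$ be obtained by replacing $Y\times I^j$ with $U$. Then $p_1(X')=0$ and $p_2(X')\ne0$.
\end{lemma}

\begin{proof}
The stable tangent bundle of $X'$ is the pullback of $\pm\zeta$ along $X\to(Y\times I^j)/\partial\to P^8$. The second map is injective on $H^8$ by the choice of $\psi$. The first is injective on $H^8$ because Poincar\'e duality identifies it there with $H_{\dim X-8}(Y)\to H_{\dim X-8}(X)$.
\end{proof}

Since $\Wh(\pi_1Y)=0$, the $s$-cobordism theorem gives a diffeomorphism
\begin{equation}\label{eq:Psi}
\Psi:(Y\times I^{j-1})\times I\longrightarrow U
\end{equation}
which is the identity near the bottom and the sides, and equals $f\times id$ near the top. Here $f$ is a diffeomorphism of $Y\times I^{j-1}$ equal to the identity near the boundary. As a topological space $U$ is $Y\times I^j$, so $\Psi$ also shows that $f$ is homotopic to the identity relative to the boundary. All of these data are independent of $R$.

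For the rest of this section $j=1$. Given $R$, take $M$ from Proposition \ref{prop:hyp} and identify $Y\times I$ with $Y\times[R,2R]\subset M$ by rescaling the interval. We define $N$ to be $M$ with this region replaced by $U$. Then $N$ is homeomorphic to $M$, and
\begin{equation}\label{eq:pN}
p_1(N)=0,\qquad p_2(N)\ne0 .
\end{equation}

\subsection{Showing that the frame bundles are not homotopy equivalent}\label{subsec:detect}
The exceptional pairs (E2) and (E3) arise from the following elementary fact, in which congruences are mod $7$.

\begin{lemma}\label{lem:rec}
Let $L\ge J+2$ be integers. Suppose $d_J,\dots,d_{L+1}\in\mF_7$ satisfy $d_J=d_{J+1}=d_L=d_{L+1}=1$ and
\[
(i+3)\,d_{i+3}=(i+1)\,d_i\qquad\text{for }J\le i\le L-2 .
\]
Then either $J\equiv0$ and $L=J+5$, or $J\equiv L\equiv6$. In both cases $d_{J+2}\ne1$.
\end{lemma}

\begin{proof}
Adding $3$ repeatedly runs through the residues in the cyclic order $0,3,6,2,5,1,4$. For $i\equiv0,3,6,2,5,1$ the $i$-th equation says that $d_{i+3}$ is $d_i$ multiplied by $5,3,0,2,6,4$ respectively. For $i\equiv4$ it says that $d_i=0$. Call the residues $2,5,1,4$ \emph{bad}. A term with bad index vanishes if we can move from it in steps of $3$, through bad indices, either forward to an equation with $i\equiv4$ or backward to an equation with $i\equiv6$. This takes at most three steps forward, or at most four steps backward.

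If $L-J\ge12$, there is room to move forward from $J$ and $J+1$, and backward from $L$ and $L+1$. So none of these four indices is bad, which forces $J\equiv L\equiv6$.

Suppose $L-J\le11$. There are $s\in\{J,J+1\}$ and $t\in\{L,L+1\}$ with $t-s$ divisible by $3$. For any such choice, the chain $s,s+3,\dots,t$ has between one and four steps, and $d_s=d_t=1$. If some step started at an index congruent to $6$ or $4$, the chain would have to contain the whole run $6,2,5,1,4,0$, which has five steps. Hence the multipliers along the chain form a consecutive block of $(5,3)$ or of $(2,6,4)$, and their product is $1$. The only such block is $(5,3)$. So $s\equiv0$ and $t=s+6$. The case $L=J+6$ is impossible, since then both $s=J$ and $s=J+1$ could be chosen. We are left with $J\equiv0$, $L=J+5$, or with $J\equiv6$, $L=J+7$.

Finally, if $J\equiv0$ and $L=J+5$, then $1=d_L=2d_{J+2}$. If $J\equiv L\equiv6$, then $L\ge J+7$ and $0=d_{J+5}=4d_{J+2}$.
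\end{proof}

The next proposition is the heart of the paper. When the base is a point, the computation of $\cP$ in its proof goes back to Borel and Serre \cite{BS}.

\begin{prop}\label{prop:key}
Let $B$ be a finite connected complex of dimension at most $8$, and let $\xi$ be an oriented vector bundle over $B$ of rank $n\ge9$ with $p_1(\xi)=0$. Suppose that $3\le k\le n-1$ and that $(n,k)$ is not exceptional. If $V_k(\xi)\to B$ is fiber homotopically trivial, then $p_2(\xi)=0$.
\end{prop}

\begin{proof}
Put $Z=V_k(\xi)$, with projection $\pi:Z\to B$, and let $V=V_{n,k}$ be the fiber over a base point. Set
\[
\omega=p_2(\xi),\qquad c=n-k,\qquad J=\lceil c/2\rceil,\qquad L=\lceil n/2\rceil .
\]
Since (E1) is excluded, $L\ge J+2$. By hypothesis there is a map $r:Z\to V$ whose restriction to $V$ is homotopic to the identity, and $(\pi,r):Z\to B\times V$ is a homotopy equivalence. We regard $H^*(B)$ as a subring of $H^*(Z)$. There is a pullback square
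\[
\begin{CD}
Z @>{\gamma}>> BSO(c)\\
@V{\pi}VV @VV{\rho}V\\
B @>{\xi}>> BSO(n),
\end{CD}
\]
where $\rho$ is the universal bundle with fiber $V$, and $\gamma$ classifies the orthogonal complement of the frame.

\smallskip
{\it Step 1: the Euler class, and the case $c\le4$.} If $c\le3$, then $\omega=p_2(\gamma)=0$. When $c$ is even, let $e_c\in H^c(BSO(c))$ be the Euler class, and put $a=\gamma^*e_c$ and $a_0=a|_V$. Then $a^2=p_{c/2}(\xi)$ and $a_0^2=0$. The space $V$ is $(c-1)$-connected and $a_0$ generates $H^c(V)\cong\mF_7$, so $a=r^*a_0+b$ with $b\in H^c(B)$. Squaring gives $p_{c/2}(\xi)=2b\,r^*a_0+b^2$. By the K\"unneth theorem $b=0$. Therefore
\begin{equation}\label{eq:a}
a=r^*a_0,\qquad a^2=p_{c/2}(\xi)=0 .
\end{equation}
This settles $c=4$. From now on $c\ge5$, so that $J\ge3$.

\smallskip
{\it Step 2: generators of $H^*(Z)$.} Write $p_i\in H^*(BSO(n))$ as the $i$-th elementary symmetric function of variables $y_l=t_l^2$ with $\deg t_l=2$, and let $s_m=\sum_ly_l^m$. We have $\cP y_l=2y_l^4$. The sums $T_{m,i}=\sum_ly_l^{m+1}\,\partial p_i/\partial y_l$ satisfy $T_{0,i}=ip_i$ and $T_{m,i}=s_mp_i-T_{m-1,i+1}$. Hence
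\begin{equation}\label{eq:wu}
\cP p_i=2T_{3,i}=2\big(s_3p_i-s_2p_{i+1}+s_1p_{i+2}-(i+3)p_{i+3}\big).
\end{equation}
In even rank the Euler class $e=\prod t_l$ satisfies $\cP e=s_3e$. For our bundle, $s_1(\xi)=0$ and $s_2(\xi)=-2\omega$. Also $s_3(\xi)=0$, since this class has degree $12$.

We use relative cohomology of maps, defined through mapping cylinders. For $q\ge10$ the map $H^q(BSO(n),B)\to H^q(BSO(n))$ is bijective. So each $z\in H^q(BSO(n))$ with $q\ge10$ determines, by pulling back along the square, a class $\overline z\in H^q(BSO(c),Z)$ that lifts $\rho^*z$. By uniqueness of the lift to $H^*(BSO(n),B)$,
\begin{equation}\label{eq:bar}
\overline{\cP z}=\cP\overline z,\qquad \overline{z'z}=\rho^*z'\cdot\overline z\quad\text{for all }z'\in H^*(BSO(n)).
\end{equation}
The coboundary $\delta:H^{q-1}(Z)\to H^q(BSO(c),Z)$ commutes with $\cP$ and is linear over $H^*(BSO(c))$. It is injective for even $q$, because $BSO(c)$ has no cohomology in odd degrees.

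For $i>c/2$ we have $\rho^*p_i=0$, so there is a unique $v_i\in H^{4i-1}(Z)$ with $\delta v_i=\overline{p_i}$. If $n$ is even, there is likewise a unique $u\in H^{n-1}(Z)$ with $\delta u=\overline e$. We have $v_i=0$ for $i\ge L$. Indeed $p_i=0$ for $i>n/2$, and for even $n$ we have $\overline{p_{n/2}}=\rho^*e\cdot\overline e=0$. From \eqref{eq:wu} and \eqref{eq:bar} we get
\begin{equation}\label{eq:Pv}
\cP v_i=4\omega\,v_{i+1}-2(i+3)\,v_{i+3},\qquad \cP u=0,\qquad \cP a=0 .
\end{equation}

These constructions are natural in $B$. Thus $x_i=v_i|_V$ transgresses to $p_i$ in the fibration $\rho$, the class $u|_V$ transgresses to $e$, and
\begin{equation}\label{eq:Px}
\cP x_i=-2(i+3)\,x_{i+3}.
\end{equation}
By Borel's computation \cite{Bo}, $H^*(V)$ has as a basis the square-free monomials in the $x_i$ with $c/2<i<L$, together with $u|_V$ if $n$ is even and $a_0$ if $c$ is even. By the Leray--Hirsch theorem, the corresponding monomials in $v_i$, $u$, $a$ form a basis of $H^*(Z)$ over $H^*(B)$.

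Let $\cD$ be the $H^*(B)$-submodule spanned by all of these monomials, including $1$, other than the single classes $v_i$. The quotient $H^*(Z)/\cD$ is free on the $v_i$ with $c/2<i<L$. The operation $\cP$ is a derivation, and it vanishes on $H^*(B)$ because it raises degrees by $12$. So \eqref{eq:Pv} shows that $\cP\cD\subset\cD$.

\smallskip
{\it Step 3: the primary equations.} For $c/2<i<L$ we can write
\[
r^*x_i\equiv v_i+\alpha_iv_{i-1}+\beta_iv_{i-2}\pmod{\cD},\qquad \alpha_i\in H^4(B),\quad\beta_i\in H^8(B),
\]
where terms $v_l$ with $l\le c/2$ are omitted. Put $\beta_i=0$ when $i-2\le c/2$. Also put $\beta_i=0$ when $i\ge L$, in which case $x_i=0$. In particular
\begin{equation}\label{eq:bdry}
\beta_J=\beta_{J+1}=\beta_L=\beta_{L+1}=0,\qquad\text{and}\quad\beta_{J+2}=0\ \text{ if $c$ is even.}
\end{equation}
Let $c/2<i\le L-2$. Apply $r^*$ to \eqref{eq:Px} and compare the coefficients of $v_{i+1}$, using \eqref{eq:Pv}. We obtain
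\begin{equation}\label{eq:beta}
4\omega-2(i+1)\beta_i=-2(i+3)\beta_{i+3}.
\end{equation}
If $c$ is odd, this proves \eqref{eq:beta} for all $J\le i\le L-2$. If $c$ is even, the case $i=J$ is still missing. For $k=3$ it is the only case.

\smallskip
{\it Step 4: the secondary equation.} Let $c=2J$, and let $K=K(\mF_7,c)$ with fundamental class $\iota$. Suppose $X\to K$ is a map representing a class $x$ with $x^2=0$ and $\cP x=0$. Choose $A,Q\in H^*(K,X)$ lifting $\iota^2$ and $\cP\iota$ respectively. Since $\cP(\iota^2)=2\iota\,\cP\iota$, there is $\phi\in H^{2c+11}(X)$ with
\[
\delta\phi=\cP A-2\iota\,Q .
\]
Say that any such $\phi$ is \emph{associated} with $x$. This notion is preserved by pullback along maps $X'\to X$.

We claim that every class associated with $a\in H^c(Z)$ has the form
\begin{equation}\label{eq:phi}
\phi=4\omega\,v_{J+1}-2(J+3)\,v_{J+3}+\cP y-2az,
\end{equation}
with $y\in H^{2c-1}(Z)$ and $z\in H^{c+11}(Z)$. To see this, factor the map $Z\to K$ through $e_c:BSO(c)\to K$. In $H^*(BSO(c),Z)$ the class $\overline{p_J}$ lifts $e_c^2$, and $e_c\,\overline{s_3}$ lifts $\cP e_c$. So the images of $A$ and $Q$ there are $\overline{p_J}+\delta y$ and $e_c\,\overline{s_3}+\delta z$ for some $y$ and $z$. Hence, in $H^*(BSO(c),Z)$,
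\[
\delta\phi=\cP\overline{p_J}-2e_c^2\,\overline{s_3}+\delta(\cP y-2az).
\]
Expand $\cP\overline{p_J}$ by \eqref{eq:wu} and \eqref{eq:bar}. Its first term is $2\,\overline{p_Js_3}=2e_c^2\,\overline{s_3}$, which cancels. The other terms add up to $\delta\big(4\omega\,v_{J+1}-2(J+3)v_{J+3}\big)$. As $\delta$ is injective in this degree, the claim follows.

Now choose $\phi_0\in H^*(V)$ associated with $a_0$. The claim, applied over a point, gives
\[
\phi_0=-2(J+3)\,x_{J+3}+\cP y_0-2a_0z_0 .
\]
By \eqref{eq:a} the class $r^*\phi_0$ is associated with $a$, so it also has the form \eqref{eq:phi}. Every $v_i$ has degree at least $2c+3$. Thus $H^{2c-1}(Z)\subset\cD$, and so $\cP H^{2c-1}(Z)\subset\cD$. Multiples of $a$ lie in $\cD$ too. Therefore
\[
4\omega\,v_{J+1}-2(J+3)\,v_{J+3}\equiv-2(J+3)\,r^*x_{J+3}\pmod{\cD}.
\]
Since $J+1<L$, we may compare the coefficients of $v_{J+1}$. This gives $4\omega=-2(J+3)\beta_{J+3}$, which is \eqref{eq:beta} for $i=J$.

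\smallskip
{\it Step 5: conclusion.} Suppose $\omega\ne0$. Choose a linear form $\ell:H^8(B)\to\mF_7$ with $\ell(\omega)=1$, and put $d_i=\ell(\beta_i)+1$. By \eqref{eq:bdry} and \eqref{eq:beta} these numbers satisfy the hypotheses of Lemma \ref{lem:rec}. That lemma gives $d_{J+2}\ne1$, so $c$ is odd by \eqref{eq:bdry}. Thus $c=2J-1$, and $k$ is $2(L-J)$ or $2(L-J)+1$. The two alternatives in Lemma \ref{lem:rec} now say that (E2) or (E3) holds, a contradiction.
\end{proof}

\begin{cor}\label{cor:total}
Let $\xi$ and $\eta$ be oriented vector bundles of rank $n\ge9$ over closed connected aspherical smooth manifolds $X$ and $X'$. Suppose that $p_1(\xi)=0$, that $p_2(\xi)\ne0$, and that $\eta$ is stably trivial. If $3\le k\le n$ and $(n,k)$ is not exceptional, then the spaces $V_k(\xi)$ and $V_k(\eta)$ are not homotopy equivalent.
\end{cor}

\begin{proof}
For an oriented bundle, $V_n$ consists of two copies of $V_{n-1}$. The pair $(n,n-1)$ is not exceptional, so we may assume $k\le n-1$. Then $V_{n,k}$ is connected and has finite fundamental group. Since $\pi_1X$ is torsion-free, the kernel of $\pi_1V_k(\xi)\to\pi_1X$ is the set of elements of finite order. The same is true for $\eta$.

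A homotopy equivalence $\Phi:V_k(\xi)\to V_k(\eta)$ would therefore induce an isomorphism $\pi_1X\to\pi_1X'$. By asphericity, $\Phi$ covers a homotopy equivalence $\varphi:X\to X'$ up to homotopy, and by homotopy lifting we may assume that it does so exactly. By the five lemma $\Phi$ is a homotopy equivalence on fibers.

Let $B$ be the $8$-skeleton of a triangulation of $X$. The bundle $\varphi^*\eta|_B$ is stably trivial and has rank greater than $\dim B$, so it is trivial. Hence $V_k(\xi|_B)$ is fiber homotopically trivial, and $p_2(\xi|_B)=0$ by Proposition \ref{prop:key}. This is impossible, as $H^8(X)\to H^8(B)$ is injective.
\end{proof}

By \eqref{eq:pN} the corollary applies to $\xi=TN$ and $\eta=TM$. So, whatever the value of $R$, the spaces $\St_kM$ and $\St_kN$ are not homotopy equivalent for non-exceptional $(n,k)$.

\subsection{Showing that $N$ is negatively curved}\label{subsec:met}
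The estimate below is of the kind used in \cite{FJ1,On,So}.

\begin{lemma}\label{lem:curv}
Let $h^\mu_s$, $(\mu,s)\in I^2$, be a smooth family of metrics on a closed manifold $Y$. As $R\to\infty$, the curvatures of the metrics
\[
dt^2+\cosh^2(t)\,h^\mu_{(t-t_0)/R}\qquad\text{on }Y\times[t_0,t_0+R]
\]
tend to $-1$, uniformly in $\mu\in I$ and $t_0\ge R$.
\end{lemma}

\begin{proof}
Write the metric as $dt^2+g_t$. The shape operator of the level $Y\times\{t\}$ is
\[
S=\tfrac12g_t^{-1}\partial_tg_t=\tanh(t)\,id+\tfrac1{2R}(h^\mu_s)^{-1}\partial_sh^\mu_s,\qquad s=(t-t_0)/R.
\]
Measured with $g_t$, both $S-id$ and $\partial_tS$ are $O(1/R)$. The metrics $g_t$ and $h^\mu_s$ have the same Levi-Civita connection $\nabla$. So $\nabla S$ is $O(1/\cosh t)$, and the curvature tensor of $g_t$ is $O(1/\cosh^2t)$.

By the Gauss equation, the tangential part of the ambient curvature tensor is the curvature tensor of $g_t$ minus $S\wedge S$. By the Codazzi equation, the components with one normal index are bounded by $2|\nabla S|$. By the Riccati equation, the components with two normal indices are given by $-(\partial_tS+S^2)$. Hence the curvature tensor is within $O(1/R)$ of the tensor of constant curvature $-1$.
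\end{proof}

Recall the diffeomorphisms $\Psi$ and $f:Y\to Y$ from \eqref{eq:Psi}. Put $h_s=(1-\lambda(s))h+\lambda(s)f^*h$, and give $Y\times I=Y\times[R,2R]$ the metric
\[
dt^2+\cosh^2(t)\,h_{(t-R)/R}.
\]
The map $\Psi$ is the identity near $t=R$ and is $f\times id$ near $t=2R$. So the push-forward of this metric to $U$ equals $dt^2+\cosh^2(t)h$ near both ends, and it extends by $g$ to a smooth metric on $N$. The family $h_s$ does not depend on $R$. By Lemma \ref{lem:curv}, the curvature of $N$ lies in $[-1-\epsilon,-1+\epsilon]$ once $R$ is large. Theorem \ref{mainthm} is proved. \qed

\section{Proof of Theorem \ref{thm:bundle}}\label{sec-bundle}

\subsection{Construction of the bundle}
Now take $j=2$, so that \eqref{eq:Psi} provides a diffeomorphism $f$ of $Y\times I$ that is the identity near the boundary. We want a level preserving diffeomorphism. In \cite{So} this is supplied by Cerf's theorem. Our $Y$ is not simply connected, and we have to pass to $f^2$.

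Let $\cC(Y)$ be the group of smooth pseudo-isotopies of $Y$. Since $\dim Y\ge8$ and $\pi_2Y=0$, Hatcher and Wagoner \cite{HW} give an exact sequence
\[
\Wh_1^+(\pi_1Y;\mZ/2)\longrightarrow\pi_0\cC(Y)\longrightarrow\Wh_2(\pi_1Y)
\]
whose first term is a vector space over $\mF_2$. The last term vanishes by Theorem \ref{thm:wh}. So $f^2$ is trivial in $\pi_0\cC(Y)$. The fibration $\Diff(Y\times I,\partial)\to\cC(Y)\to\Diff(Y)$ then shows that $f^2$ is isotopic, relative to the boundary, to
\[
(x,s)\longmapsto(f_{\lambda(s)}(x),s),
\]
where $f_s$ is a smooth loop in $\Diff(Y)$ with $f_0=f_1=id$. This loop does not depend on $R$.

Given $R$, take $(M,g)$ from Proposition \ref{prop:hyp}. For $\mu\in I$ define a diffeomorphism of $Y\times[R,2R]$ by
\[
F_\mu(x,t)=\big(f_{\mu\lambda(t/R-1)}(x),t\big).
\]
Extend $F_1$ by the identity to a diffeomorphism $F$ of $M$, and put
\[
E=M\times I\,/\,(x,1)\sim(F(x),0).
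\]
Since $f$ is homotopic to the identity relative to the boundary, $F$ is homotopic to the identity. Hence $E\to S^1$ is fiber homotopically trivial.

\subsection{Showing that $\St_kE$ is not trivial}
Apply Lemma \ref{lem:p2} to $X=M\times S^1$, with $Y\times I^2$ embedded as the product of $Y\times[R,2R]$ and an arc. By \eqref{eq:Psi}, the resulting manifold $X'$ is diffeomorphic to the mapping torus of $f$, extended to $M$ by the identity. Therefore $E$ is diffeomorphic to a double cover of $X'$. A double cover is injective on mod $7$ cohomology, so $p_1(E)=0$ and $p_2(E)\ne0$.

The tangent bundle along the fibers, $\xi$, satisfies $\xi\oplus\mR\cong TE$. Let $\eta$ be the pullback of $TM$ to $M\times S^1$. By Corollary \ref{cor:total}, $\St_kE=V_k(\xi)$ is not homotopy equivalent to $\St_kM\times S^1=V_k(\eta)$ for non-exceptional $(n,k)$. In particular $\St_kE\to S^1$ is not fiber homotopically trivial.

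\subsection{Showing that the bundle is negatively curved}
We join $g$ to $F^*g$ in the manner of \cite{FO,So}. Let $h^\mu_s=(1-\lambda(s))f_\mu^*h+\lambda(s)h$, and define
\[
g_\mu=\begin{cases}
F_\mu^*g&\text{on }Y\times[R,2R],\\
dt^2+\cosh^2(t)\,h^\mu_{(t-2R)/R}&\text{on }Y\times[2R,3R],\\
g&\text{elsewhere.}
\end{cases}
\]
The formulas match near $t=R$, $2R$ and $3R$, so $g_\mu$ is a smooth path of metrics on $M$. It runs from $g_0=g$ to $g_1=F^*g$. Each $g_\mu$ is hyperbolic outside $Y\times[2R,3R]$. By Lemma \ref{lem:curv}, all the $g_\mu$ are negatively curved when $R$ is large. Give the fiber $M\times\{\mu\}$ the metric $g_{\lambda(\mu)}$. Since $F:(M,g_1)\to(M,g_0)$ is an isometry, these metrics descend to $E$. Theorem \ref{thm:bundle} is proved. \qed

\section{Proof of Theorem \ref{thm:low}}\label{sec-low}

For $n\le3$ the manifolds $M$ and $N$ are diffeomorphic, by the classification of surfaces, geometrization and Mostow rigidity. Let $4\le n\le8$, and let $f:M\to N$ be a homotopy equivalence. By Farrell and Jones \cite{FJ2}, a homotopy equivalence between closed non-positively curved manifolds of dimension at least $5$ is homotopic to a homeomorphism. So for $n\ge5$ we take $f$ to be a homeomorphism. For $n=4$ we apply that theorem to $f\times id_{S^1}$. In either case $f^*TN-TM$ is stably trivial as a topological bundle, so it is induced by a map $\kappa:M\to\Top/O$.

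\subsection{Showing that the tangent bundles are stably isomorphic}
The homotopy groups of $\Top/O$ are finite, and in degrees at most $6$ the only non-zero one is $\pi_3=\mZ/2$ \cite{KS}. Let $\nu$ be the universal stable vector bundle over $\Top/O$. It is topologically trivial, so its Stiefel--Whitney classes vanish. The spin class $\frac12p_1(\nu)$ lies in $H^4(\Top/O;\mZ)=\mZ/2$, on which reduction mod $2$ is injective. It reduces to $w_4(\nu)=0$, and so it vanishes. Hence $\nu$ lifts to the $7$-connected cover of $BO$.

It follows that $\nu$ is trivial over the $7$-skeleton. The next obstruction $o\in H^8(\Top/O;\mZ)$ is a torsion class whose reduction mod $2$ is $w_8(\nu)=0$. The group $H^8(M;\mZ)$ is $0$, $\mZ$ or $\mZ/2$, so $\kappa^*o=0$. Thus there is a stable isomorphism of vector bundles $\sigma$ from $TM$ to $f^*TN$.

\subsection{Showing that the tangent bundles are isomorphic}
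Results of this type are due to Dupont \cite{Du}. We give a direct argument that includes the non-orientable case. Outside a disk $D^n\subset M$, the map $\sigma$ deforms to an isomorphism of the rank $n$ bundles. The obstruction to extending that isomorphism over $D^n$ lies in the kernel of $\pi_{n-1}O(n)\to\pi_{n-1}O$, which is generated by the clutching map of $TS^n$.

For $n=7$ this kernel is zero. For even $n$ it is detected by the Euler number, so the obstruction is measured by the difference of the twisted Euler numbers of the two bundles. This difference is $\chi(M)\pm\chi(N)$. Composing $\sigma$, if necessary, with a reflection of a trivial summand makes it $\chi(M)-\chi(N)=0$.

For $n=5$ we choose $\sigma$ with more care. The homeomorphism $f$ identifies the tangent microbundles. We use this identification to define both $\kappa$ and a fiber homotopy equivalence $\sigma'$ between the $S^4$-bundles of $TM$ and $f^*TN$. Push $\kappa$ into the $6$-skeleton $T$ of $\Top/O$, and let $\sigma$ come from a linear trivialization of $\nu|_T$. That trivialization differs from the canonical topological one by a map $T\to\Top$, which we may take to be based. This map defines a stable spherical fibration $\alpha$ over $\Sigma T$.

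The space $\Sigma T$ is $3$-connected with $\pi_4=\mZ/2$. The homomorphism $\pi_4(\Sigma T)\to\mZ/2$ given by $w_4(\alpha)$ factors through $\pi_4(BG)=\mZ/24$, where $BG$ classifies stable spherical fibrations. Hence it is zero, and $w_4(\alpha)=0$. Applying $Sq^5=Sq^1Sq^4$ and $Sq^6=Sq^2Sq^4+Sq^5Sq^1$ to the Thom class, we find $w_i(\alpha)=0$ for all $1\le i\le6$.

Form a stable spherical fibration over $M\times S^1$ by using $\sigma$ over one half of the circle and $\sigma'$ over the other. It is the sum of a pullback of $TM$ and a pullback of $\pm\alpha$, so its class $w_6$ is zero. On the other hand, the only obstruction to deforming $\sigma$ to an isomorphism of rank $5$ bundles lies in
\[
H^6\big(M\times I,M\times\partial I;\pi_5(O/O(5))\big)\cong H^6(M\times S^1;\mF_2).
\]
It is the pullback of the non-zero element of $H^6(BO,BO(5);\mF_2)$. That element is the restriction of any lift of $w_6$ to $H^6(BG,BG(5);\mF_2)$, where $BG(5)$ classifies $S^4$-fibrations. The half built from $\sigma'$ maps into $BG(5)$. By excision the obstruction therefore equals $w_6$, and so it vanishes.

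We have shown that $TM\cong f^*TN$ for all $4\le n\le8$. For $n\ge5$ the map $f$ is a homeomorphism, so it is covered by a homeomorphism $\St_kM\to\St_kN$.

\subsection{Dimension four}
Lift a homeomorphism homotopic to $f\times id_{S^1}$ to a homeomorphism $M\times\mR\to N\times\mR$. For large $t$, the region $C$ between the image of $M\times\{0\}$ and $N\times\{t\}$ is a topological $h$-cobordism. The projection $C\to N$ is the identity on one end and is homotopic to $f$ on the other. Pull $\St_kN$ back to $C$. Since $f^*TN\cong TM$, we obtain an $h$-cobordism $\widehat C$ of dimension at least $8$ between $\St_kN$ and $\St_kM$.

As $\Wh(\pi_1N)=0$, the topological $s$-cobordism theorem \cite{KS} shows that the $6$-manifold $C\times I$ is a product cobordism on $N\times I$. Hence $\widehat C\times I$ is a product cobordism on $\St_kN\times I$, and $\widehat C$ has zero torsion. By the $s$-cobordism theorem once more, $\St_kM$ and $\St_kN$ are homeomorphic. Theorem \ref{thm:low} is proved. \qed

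\end{document}
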